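\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\y}{\mathbf{y}}
\newcommand{\hy}{\hat{\mathbf{y}}}
\newcommand{\by}{\bar{\mathbf{y}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cof}{cof}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short construction of translating surfaces]{A short construction of the surfaces translating by powers of Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of a theorem of B.~Choi, K.~Choi and S.~Kim: for $0<\alpha<1/4$, each homogeneous blow-down carries a continuous family of surfaces translating by the $\alpha$-th power of Gauss curvature, with one parameter for each effective Jacobi field. After a Legendre transform, finitely many algebraic steps produce an approximate solution which is a polynomial in the parameters. Composing it with two explicit functions of one variable gives barriers on the whole plane. Existence, asymptotics and continuity then follow from the comparison principle.
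\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Under the $\alpha$-Gauss curvature flow, a convex surface in $\R^3$ moves inward with normal speed equal to the $\alpha$-th power of its Gauss curvature. A \emph{translator} is a surface which this flow carries along with the constant velocity $\mathbf e_3$. The graph of a smooth convex function $u:\R^2\to\R$ is a translator exactly when
\begin{equation}\label{eq-translator}
\det D^2u=(1+|Du|^2)^{2-\frac1{2\alpha}}.
\end{equation}

For $\alpha=1/4$ the entire solutions are quadratic polynomials, by J\"orgens \cite{Jorgens}. For $\alpha>1/2$ the complete translators lie over bounded domains, and Urbas \cite{Urbas} classified them. For smaller powers, Jian and Wang \cite{JW} found infinitely many translators through the Legendre transform; see also Chou and Wang \cite{ChouWang}. The range $0<\alpha<1/4$, which is our subject, was settled by B.~Choi, K.~Choi and S.~Kim. They determined the growth rate of translators in \cite{CCKgrowth}, constructed families of them in \cite{CCK}, and showed in \cite{CCKclass} that there are no others.

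At large scales, \eqref{eq-translator} is modeled on the equation
\begin{equation}\label{eq-blowdown}
\det D^2\bar u=|D\bar u|^{4-\frac1\alpha}.
\end{equation}

\begin{definition}[Blow-down]
A \emph{homogeneous solution} is a convex function $\bar u$, homogeneous of degree $\frac1{1-2\alpha}$, which is positive, smooth and solves \eqref{eq-blowdown} on $\R^2\setminus\{0\}$. It is \emph{$k$-fold symmetric} if exactly $k$ rotations preserve it. It is the \emph{blow-down} of $u$ if $\lambda^{-\frac1{1-2\alpha}}u(\lambda x)\to\bar u(x)$ locally uniformly as $\lambda\to\infty$.
\end{definition}

Let $m$ be the largest integer with $m^2<1/\alpha$. The level curves of a homogeneous solution shrink homothetically under the flow by the $\frac\alpha{1-\alpha}$-th power of curvature. By Andrews' classification of such curves \cite{Andrews}, the homogeneous solutions are, up to rotation, the radial one and one $k$-fold symmetric solution for each $3\le k\le m$. Their Legendre transforms were studied by Daskalopoulos and Savin \cite{DS}. We reprove the following result, together with its precise form, Theorem \ref{thm-main} below.

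\begin{theorem}[Existence, {\cite[Theorem 1.2]{CCK}}]\label{thm-intro}
Let $0<\alpha<1/4$. The radial homogeneous solution is the blow-down of a family of distinct smooth translators parametrized by $\R^{2m+1}$. For $3\le k\le m$, each $k$-fold symmetric homogeneous solution is the blow-down of such a family parametrized by $\R^{2k-1}$. These families are continuous with respect to locally uniform convergence.
\end{theorem}

The proof in \cite{CCK} works with the support functions of the level curves. It inverts the Jacobi operator in weighted H\"older spaces and builds exact solutions near infinity, with one fixed point argument for each parameter. A further fixed point argument adjusts their boundary data so that they can be glued to inner barriers. Continuity is obtained by following the parameters through all of these iterations. B.~Choi \cite{Choi} uses the same scheme for existence in higher dimensions, and we know of no other proof.

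We never solve the equation on an exterior domain. The Legendre transform of a translator satisfies $\det D^2v=f$ with an explicit $f$, and we treat this equation in two steps.
\begin{enumerate}[(1)]
\item The equation is quadratic in $v$. Among finite sums of terms $r^d(\log r)^k\psi(\theta)$ it can be solved up to an error of very low degree, and one only has to count degrees. The result is a polynomial in the parameters (Section \ref{sec-approx}).
\item Let $W$ be a convex extension of this approximate solution, raised by a large constant. Then $\Phi_\pm(W)$, where $\Phi_\pm'(\tau)^2=(1\mp A\tau^{-\mu})_+$, are barriers on all of $\R^2$, and their difference tends to zero at infinity (Section \ref{sec-barrier}).
\end{enumerate}
No weighted estimate, infinite iteration or gluing of barriers is needed. Since the approximate solution is visibly continuous in the parameters, the continuity of the family takes a few lines. The analytic input is the classical Theorem \ref{thm-MA}, on which \cite{CCK} relies as well. We use no result of \cite{CCK,CCKgrowth,CCKclass}.

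Several ideas are borrowed. The ansatz and its Jacobi fields come from \cite{CCK}. So do the exhaustion by Dirichlet problems for the dual equation (compare \cite{ChouWang,JW}) and the use of uniqueness to identify translations and limits. Expansions in powers and logarithms are a standard tool, and improving an approximate solution finitely often before solving a Monge--Amp\`ere equation globally is familiar from K\"ahler geometry; see for example \cite{ConlonHein}. Our barriers are modeled on the radial functions $\int(r^n+a)^{1/n}dr$ used by Caffarelli and Li \cite{CL} in dimensions $n\ge3$, and on the functions of a quadratic form used in \cite{BLL,LWB}. The difference here is that we compose with the approximate solution itself.

\section{Preliminaries and main result}

We fix $\alpha\in(0,1/4)$ and set
\[
p=\frac1{2\alpha}>2,\qquad \sigma=1-2\alpha=\frac{p-1}p\in\Big(\frac12,1\Big).
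\]

\subsection{Change of coordinates}\label{sec-coordinates}
Let $v$ be a smooth function on $\R^2$ with $D^2v>0$ and superlinear growth, and let $u(x)=v^*(x)=\sup_\xi\{\langle x,\xi\rangle-v(\xi)\}$. Then $u$ is smooth and strictly convex on $\R^2$, and $Du$ is the inverse of $Dv$. Hence $u$ solves \eqref{eq-translator} if and only if
\begin{equation}\label{eq-dual}
\det D^2v=f,\qquad f(\xi):=(1+|\xi|^2)^{p-2}.
\end{equation}

\begin{theorem}[Dirichlet problem, {\cite[Chapters 2--4]{Figalli}}]\label{thm-MA}
Let $B\subset\R^2$ be an open disc.
\begin{enumerate}[(a)]
\item Every continuous function on $\partial B$ is the boundary value of a convex solution $v\in C(\overline B)\cap C^\infty(B)$ of \eqref{eq-dual}.
\item Any two such solutions satisfy $\max_{\overline B}|v-\tilde v|=\max_{\partial B}|v-\tilde v|$.
\item A locally uniform limit of smooth convex solutions in $B$ is a smooth convex solution.
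\end{enumerate}
\end{theorem}

These are the existence, comparison and stability theorems for Alexandrov solutions, combined with the fact that in two dimensions such solutions are strictly convex and smooth when $f$ is positive and smooth.

Let $(r,\theta)$ be polar coordinates for $\xi$, with orthonormal frame $e_r,e_\theta$. Recall that $D^2(r\varphi(\theta))=r^{-1}(\varphi''+\varphi)\,e_\theta\otimes e_\theta$. For a positive $h\in C^\infty(\Sp)$ put
\[
H=rh(\theta),\qquad t=H^p,\qquad V=\frac t{p-1}.
\]
Then $DH=he_r+h'e_\theta$ and
\begin{equation}\label{eq-D2V}
D^2V=pH^{p-2}\Big(DH\otimes DH+\frac{h(h''+h)}{p-1}\,e_\theta\otimes e_\theta\Big).
\end{equation}
Thus $\det D^2V=\frac{p^2}{p-1}H^{2p-4}h^3(h''+h)$, and $\det D^2V=r^{2p-4}$ if and only if
\begin{equation}\label{eq-shrinker}
h''+h=\frac{p-1}{p^2}\,h^{1-2p}=2\alpha\sigma h^{1-\frac1\alpha}.
\end{equation}
A positive solution of \eqref{eq-shrinker} is called a \emph{shrinker}. The equation $\det D^2V=r^{2p-4}$ is dual to \eqref{eq-blowdown}, and the exponents $p$ and $1/\sigma$ are conjugate. So the homogeneous solutions are exactly the functions $\bar u=V^*$ with $h$ a shrinker, and $\bar u$ and $h$ have the same rotational symmetries.

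From now on $h$ is a fixed shrinker. Since $p>2$, we have $V\in C^2(\R^2)$, and $D^2V\ge c_0r^{p-2}I$ for some $c_0>0$.

\subsection{Function space}
For $d\in\R$, let $\cP_d$ be the space of finite sums of functions
\[
r^d(\log r)^k\psi(\theta),\qquad k\in\{0,1,2,\dots\},\quad\psi\in C^\infty(\Sp),
\]
on $\R^2\setminus\{0\}$, and let $\cP=\bigoplus_d\cP_d$ be the algebraic direct sum. We put no norm on $\cP$. The \emph{degree} $\deg w$ is the largest $d$ for which $w$ has a nonzero component in $\cP_d$, and $\deg0=-\infty$. Note that $\cP_d\cP_{d'}\subset\cP_{d+d'}$ and $\partial_{\xi_i}\cP_d\subset\cP_{d-1}$. In particular,
\begin{equation}\label{eq-growth}
\deg w<d\quad\Longrightarrow\quad|D^kw|\le Cr^{d-k}\quad\text{for }r\ge1,\ k=0,1,2.
\end{equation}
Suppose $w_\y$ is a polynomial in a parameter $\y$ with coefficients in $\cP$, and $\deg w_\y<d$ for all $\y$. Then each coefficient has degree less than $d$, so \eqref{eq-growth} holds locally uniformly in $\y$.

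\subsection{Main result}
The operator
\[
L\varphi=h^{2p}(\varphi''+\varphi)
\]
is self-adjoint on $L^2(\Sp,h^{-2p}d\theta)$, with eigenvalues $\lambda_0\ge\lambda_1\ge\dots\to-\infty$. We have $Lh=2\alpha\sigma h$, the kernel of $L$ is spanned by $\cos\theta$ and $\sin\theta$, and its quadratic form $\int(\varphi^2-\varphi'^2)\,d\theta$ has only one positive direction. Therefore $\lambda_0=2\alpha\sigma>0=\lambda_1=\lambda_2>\lambda_3$. Fix a basis of normalized eigenfunctions $\varphi_j$ with
\[
\varphi_0=m_0h,\qquad\varphi_1=m_1\cos\theta,\qquad\varphi_2=m_2\sin\theta,\qquad m_0,m_1,m_2>0.
\]
Let $\beta_j$ be the larger root of $\beta^2+\beta+\lambda_j=0$, written $\beta_j^+$ in \cite{CCK}. Then $\beta_0=-2\alpha$ and $0=\beta_1=\beta_2<\beta_3\le\cdots$. Define
\[
K=\#\{j\ge0:\beta_j<\sigma\}=\#\{j\ge0:\lambda_j>-\sigma(1+\sigma)\}.
\]

\begin{remark}[Number of parameters]\label{rem-K}
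If $h$ is constant, then $\cos n\theta$ and $\sin n\theta$ have eigenvalue $2\alpha\sigma(1-n^2)$. This exceeds $-\sigma(1+\sigma)$ exactly when $n^2<1/\alpha$, so $K=2m+1$. If $h$ is $k$-fold symmetric, then $1+L/(\sigma+\sigma^2)$ is the linearization of the rescaled flow of curves at the shrinker. By K.~Choi and Sun \cite[Theorem 1.2]{ChoiSun} it has exactly $2k-1$ positive eigenvalues, so $K=2k-1$. As in \cite{CCK}, this result serves only to evaluate $K$.
\end{remark}

For a graph $x_3=u(x)$ and $l>\min u$, the support function of the level curve is
\[
S(l,\theta)=\max_{u(x)=l}\langle x,(\cos\theta,\sin\theta)\rangle.
\]

\begin{theorem}[Existence, {\cite[Theorem 2.9]{CCK}}]\label{thm-main}
For each $\alpha\in(0,1/4)$ and each shrinker $h$, there are $\eps=\eps(\alpha,h)>0$ and translators $\{\Sigma_\y\}_{\y\in\R^K}$, with support functions $S_\y$, having the following properties. The expansions are uniform in $\theta$ as $l\to\infty$.
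\begin{enumerate}[(i)]
\item $\Sigma_\y$ is the graph of a smooth strictly convex function $u_\y$ on $\R^2$, and
\[
S_\y(l,\theta)=\sigma^{-1}l^\sigma h(\theta)+o(l^{\sigma-\eps}).
\]
\item If $\hy\ne\by$ and $j$ is the largest index with $\hat y_j\ne\bar y_j$, then
\[
S_{\hy}(l,\theta)-S_{\by}(l,\theta)=l^{\beta_j}\sum_{i:\,\beta_i=\beta_j}(\hat y_i-\bar y_i)\varphi_i(\theta)+o(l^{\beta_j-\eps}).
\]
\item $\Sigma_{\y+(a_0,a_1,a_2,0,\dots,0)}=\Sigma_\y-a_0m_0\mathbf e_3+a_1m_1\mathbf e_1+a_2m_2\mathbf e_2$.
\item If $\y_n\to\y$, then $u_{\y_n}\to u_\y$ locally uniformly.
\end{enumerate}
\end{theorem}

\begin{remark}[Repeated eigenvalues]
In \cite{CCK}, (ii) is printed with the term $i=j$ alone. The two formulas agree unless $\hy$ and $\by$ differ in two coordinates belonging to the same eigenvalue $\lambda_j$. In that case the sum is necessary: for $\hy-\by=(0,1,1,0,\dots,0)$, property (iii) forces $S_{\hy}-S_{\by}=\varphi_1+\varphi_2$. The same sum appears in \cite[Theorem 1.3]{ChoiSun}.
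\end{remark}

\section{Approximate solutions on exterior domains}\label{sec-approx}

For symmetric $2\times2$ matrices, the cofactor matrix $\cof X$ is linear in $X$, and
\begin{equation}\label{eq-quadratic}
\begin{aligned}
\det(X+Y)&=\det X+\cof X:Y+\det Y,\\
\det X-\det Y&=\tfrac12\cof(X+Y):(X-Y).
\end{aligned}
\end{equation}
The Jacobi operator of $V$ is $\hat Lw=\cof D^2V:D^2w$. It maps $\cP_d$ into $\cP_{d+p-4}$.

\begin{lemma}[Inverse of the Jacobi operator]\label{lem-linear}
For $\beta\in\R$ and $\varphi\in C^\infty(\Sp)$,
\begin{equation}\label{eq-Jacobi}
\hat L(rt^\beta\varphi)=p\,r^{2p-3}t^{\beta-1}(L+\beta^2+\beta)\varphi.
\end{equation}
There is a linear map $G:\cP\to\cP$ with $\hat LG=\mathrm{id}$ and $G\cP_{d+p-4}\subset\cP_d$ for all $d$.
\end{lemma}

\begin{proof}
Let $T=he_\theta-h'e_r$ be the rotation of $DH$ by a right angle. By \eqref{eq-D2V} and \eqref{eq-shrinker},
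\[
\hat Lw=pH^{p-2}\big(D^2w(T,T)+p^{-2}h^{2-2p}w_{rr}\big).
\]
Take $w=H^a\,r\varphi$ with $a=p\beta$. Then $w_{rr}=a(a+1)H^a\varphi/r$. Since $\langle DH,T\rangle=0$,
\[
D^2w(T,T)=\frac{H^ah^2}r\Big(\varphi''+\varphi+a\,\frac{h''+h}h\,\varphi\Big)
=\frac{H^ah^{2-2p}}r\Big(L\varphi+\frac{a(p-1)}{p^2}\varphi\Big).
\]
Adding the two terms gives \eqref{eq-Jacobi}, because $a(p-1)+a(a+1)=p^2(\beta^2+\beta)$ and $H^{p-2}h^{2-2p}=r^{2p-2}/t$.

It remains to show that $\hat L:\cP_d\to\cP_{d+p-4}$ is onto, since we may then choose a linear right inverse for each $d$. Write $d=1+p\beta$ and $s=\log t=p\log r+p\log h$. The elements of $\cP_d$ and $\cP_{d+p-4}$ are the functions $rt^\beta P$ and $r^{2p-3}t^{\beta-1}P$ respectively, where $P$ is a polynomial in $s$ with coefficients in $C^\infty(\Sp)$. Differentiating \eqref{eq-Jacobi} repeatedly in $\beta$ gives
\[
\hat L(rt^\beta P)=p\,r^{2p-3}t^{\beta-1}(L_\beta+N)P,
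\]
where $L_\beta=L+\beta^2+\beta$ acts on the coefficients and $N=\partial_s^2+(2\beta+1)\partial_s$. By the Fredholm alternative, $C^\infty(\Sp)=\ker L_\beta\oplus Z$ with $L_\beta:Z\to Z$ bijective. On polynomials with coefficients in $Z$, the operator $L_\beta+N$ has the inverse $\sum_{k\ge0}(-N)^kL_\beta^{-k-1}$; the sum is finite on each polynomial. On polynomials with coefficients in $\ker L_\beta$ it equals $N$, which maps the polynomials onto themselves.
\end{proof}

Put $d_j=1+p\beta_j$, so that $0=d_0<d_1\le\dots\le d_{K-1}<p$, and define
\[
J_\y=\sum_{j=0}^{K-1}y_j\,rt^{\beta_j}\varphi_j(\theta).
\]
The $j$-th term lies in $\cP_{d_j}$, and $\hat LJ_\y=0$ by \eqref{eq-Jacobi}. The first three terms are affine:
\begin{equation}\label{eq-affine}
J_{(a_0,a_1,a_2,0,\dots,0)}=a_0m_0+a_1m_1\xi_1+a_2m_2\xi_2.
\end{equation}
We also fix the constant
\[
\kappa=\min\{2,\ p-d_{K-1},\ \tfrac p2-1\}>0.
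\]

\begin{proposition}[Approximate solutions]\label{prop-approx}
There is a polynomial $\y\mapsto w_\y$ on $\R^K$, with coefficients in $\cP$, such that:
\begin{enumerate}[(a)]
\item $\deg w_\y\le p-\kappa$.
\item $\det D^2(V+w_\y)=f+O(r^{-4})$ as $r\to\infty$, locally uniformly in $\y$.
\item If $\hat y_i=\bar y_i$ for all $i>j$, then $w_{\hy}-w_{\by}-J_{\hy-\by}$ has degree at most $d_j-\kappa$. It vanishes if $j\le2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the binomial expansion,
\[
f=r^{2p-4}+g+O(r^{-4}),\qquad g:=\sum_{1\le k\le p}\binom{p-2}k r^{2p-4-2k}\in\cP.
\]
Define $F(w)=G(g-\det D^2w)$ for $w\in\cP$. We have $\deg g\le2p-6$, and $G$ shifts degrees by $4-p$. So if $w$ and $\tilde w$ have degree at most $p-\kappa$, then \eqref{eq-quadratic} gives
\begin{equation}\label{eq-F}
\deg F(w)\le p-\kappa,\qquad\deg\big(F(w)-F(\tilde w)\big)\le\deg(w-\tilde w)-\kappa.
\end{equation}
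Set
\[
w^0_\y=0,\qquad w^{n+1}_\y=J_\y+F(w^n_\y).
\]
Each $w^n_\y$ is a polynomial in $\y$, since $G$ is linear. By \eqref{eq-F} and induction, $\deg w^n_\y\le p-\kappa$ and $\deg(w^{n+1}_\y-w^n_\y)\le p-(n+1)\kappa$. As $\hat Lw^{n+1}_\y=g-\det D^2w^n_\y$, we get
\[
\det D^2(V+w^n_\y)=r^{2p-4}+\hat Lw^n_\y+\det D^2w^n_\y=r^{2p-4}+g+\hat L(w^n_\y-w^{n+1}_\y).
\]
For $n=\lceil2p/\kappa\rceil$ the last term has degree less than $-4$. We stop at this $n$ and put $w_\y=w^n_\y$. Then (a) and (b) hold.

For (c), note that $\deg J_{\hy-\by}\le d_j$ and, for every $n\ge0$,
\[
w^{n+1}_{\hy}-w^{n+1}_{\by}-J_{\hy-\by}=F(w^n_{\hy})-F(w^n_{\by}).
\]
By \eqref{eq-F} and induction, $\deg(w^n_{\hy}-w^n_{\by})\le d_j$ and the right-hand side has degree at most $d_j-\kappa$. If $j\le2$, then $J_{\hy-\by}$ is affine. Since $F(w)$ depends only on $D^2w$, induction shows that the right-hand side is then zero.
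\end{proof}

\section{Construction of global barriers}\label{sec-barrier}

The next lemma turns an approximate solution into an exact one. It has no smallness assumption, since $A$ may be as large as we like.

\begin{lemma}[Global barriers]\label{lem-barrier}
Let $W\in C^2(\R^2)$ satisfy $W>0$ and $D^2W>0$, and put $Q=\langle(D^2W)^{-1}DW,DW\rangle$. Suppose that there are $\mu>1$, $c\in(0,1)$ and $A>0$ with
\begin{equation}\label{eq-hyp}
\mu Q\le2(1-c)W\qquad\text{and}\qquad\Big|\frac f{\det D^2W}-1\Big|<cAW^{-\mu}\qquad\text{on }\R^2.
\end{equation}
Then \eqref{eq-dual} has a smooth convex solution $v$ on $\R^2$ with $|v-W|\le\frac A{\mu-1}W^{1-\mu}$.
\end{lemma}

\begin{proof}
Write $z_+=\max\{z,0\}$. Define $W_\pm=\Phi_\pm(W)$, where
\[
\Phi_\pm(\tau)=\tau+\int_\tau^\infty\Big(1-\sqrt{(1\mp Az^{-\mu})_+}\Big)dz,\qquad\text{so that}\quad\Phi_\pm'(\tau)=\sqrt{(1\mp A\tau^{-\mu})_+}\,.
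\]
Since $|1-\sqrt{(1+z)_+}|\le|z|$ for all real $z$,
\begin{equation}\label{eq-gap}
W_-\le W\le W_+,\qquad|W_\pm-W|\le\frac A{\mu-1}W^{1-\mu}.
\end{equation}
Wherever $\Phi_\pm'(W)>0$, we have $D^2W_\pm=\Phi_\pm'D^2W+\Phi_\pm''\,DW\otimes DW$, and hence
\[
\frac{\det D^2W_\pm}{\det D^2W}=(\Phi_\pm')^2+\Phi_\pm'\Phi_\pm''\,Q=1\mp AW^{-\mu}\Big(1-\frac{\mu Q}{2W}\Big).
\]
By \eqref{eq-hyp}, the last bracket is at least $c$, and therefore
\begin{equation}\label{eq-subsuper}
\det D^2W_->f\ \text{ on }\R^2,\qquad\det D^2W_+<f\ \text{ where }\Phi_+'(W)>0.
\end{equation}
Moreover $D^2W_->0$, because it has positive determinant and is positive in a direction orthogonal to $DW$.

By Theorem \ref{thm-MA}(a), there is a convex solution $v_\rho$ of \eqref{eq-dual} in the disc $B_\rho=\{r<\rho\}$ with $v_\rho=W$ on $\partial B_\rho$. We claim that $W_-\le v_\rho\le W_+$ in $B_\rho$. This holds on the boundary, so it suffices to exclude interior maxima of $W_--v_\rho$ and $v_\rho-W_+$.

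At an interior maximum of $W_--v_\rho$ we would have $0<D^2W_-\le D^2v_\rho$, contrary to \eqref{eq-subsuper}. Suppose that $v_\rho-W_+$ has an interior maximum at $\xi$. If $\Phi_+'(W(\xi))>0$, then $0<D^2v_\rho\le D^2W_+$ at $\xi$, again contrary to \eqref{eq-subsuper}. If $\Phi_+'(W(\xi))=0$, take a unit vector $e$ orthogonal to $DW(\xi)$. Then $W(\xi+ze)=W(\xi)+O(z^2)$ as $z\to0$, so
\[
v_\rho(\xi+ze)-v_\rho(\xi)\le W_+(\xi+ze)-W_+(\xi)=o(z^2).
\]
This contradicts $D^2v_\rho(\xi)>0$, and the claim follows.

The convex functions $v_\rho$ are thus locally bounded, independently of $\rho$. Along a sequence $\rho\to\infty$ they converge locally uniformly to some $v$ with $W_-\le v\le W_+$. Theorem \ref{thm-MA}(c) and \eqref{eq-gap} finish the proof.
\end{proof}

\begin{proposition}[Entire solutions]\label{prop-entire}
For each $\y\in\R^K$, equation \eqref{eq-dual} has a unique smooth convex solution $v_\y$ on $\R^2$ such that $v_\y-V-w_\y\to0$ at infinity. It satisfies
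\begin{align}
|v_\y-V-w_\y|&\le Cr^{1-p/2}&&\text{for }r\ge1,\label{eq-fine}\\
|v_\y-V|&\le C(1+r)^{p-\kappa/2}&&\text{on }\R^2,\label{eq-coarse}
\end{align}
with $C$ locally uniform in $\y$.
\end{proposition}

\begin{proof}
Uniqueness follows from Theorem \ref{thm-MA}(b) on large discs. For existence, let $\y$ range over a compact set; all constants and limits below are uniform on it. Take a smooth function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and set
\[
W=V+E+b,\qquad E=\chi(r/R)\,w_\y+\big(1-\chi(r/R)\big)r^2.
\]
Then $W$, $DW$ and $D^2W$ are jointly continuous in $(\y,\xi)$. We verify the hypotheses of Lemma \ref{lem-barrier} by choosing the constants $R\ge1$, $b$ and $A$, in this order.

\emph{Choice of $R$.} Both $w_\y$ and $r^2$ have degree at most $p-\kappa$. By \eqref{eq-growth},
\begin{equation}\label{eq-E}
|D^kE|\le Cr^{p-\kappa/2-k}\qquad\text{for }r\ge R,\ k=0,1,2,
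\end{equation}
with $C$ independent of $R$. Since $D^2V\ge c_0r^{p-2}I$, we can fix $R$ so large that $D^2W\ge\frac12c_0r^{p-2}I$ for $r\ge R$. For $r\le R$ we have $D^2W=D^2V+2I>0$.

\emph{Choice of $b$.} Euler's identities $D^2V\xi=(p-1)DV$ and $\langle\xi,DV\rangle=pV$ give
\[
\langle(D^2V)^{-1}DV,DV\rangle=V/\sigma\qquad\text{for }\xi\ne0.
\]
By \eqref{eq-E}, it follows that $Q/(V+E)\to1/\sigma$ as $r\to\infty$. Let $\mu=\sigma+\frac12$. Because $\alpha<1/4$, we have $1<\mu<2\sigma$, and we can fix $c\in(0,1)$ with $\mu/\sigma<2(1-c)$. The continuous function $\mu Q-2(1-c)(V+E)$ is then negative for large $r$, so it is bounded above. It does not depend on $b$. We fix $b$ so large that $W\ge1$ and $\mu Q\le2(1-c)W$ on $\R^2$. Now $W$ is comparable to $(1+r)^p$.

\emph{Choice of $A$.} By Proposition \ref{prop-approx}(b), $f/\det D^2W-1=O(r^{-2p})=O(W^{-2})$ as $r\to\infty$. Since $\mu<2$, the continuous function $W^\mu|f/\det D^2W-1|$ is bounded. So the second inequality in \eqref{eq-hyp} holds for large $A$.

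Let $v$ be given by Lemma \ref{lem-barrier} and put $v_\y=v-b$. Since $p(1-\mu)=1-p/2<0$, we obtain $|v_\y-V-E|\le C(1+r)^{1-p/2}$. This implies \eqref{eq-fine} and \eqref{eq-coarse}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

By \eqref{eq-coarse}, we have $v_\y\ge\frac12V-C$, locally uniformly in $\y$. By Section \ref{sec-coordinates}, $u_\y=v_\y^*$ is a smooth strictly convex entire solution of \eqref{eq-translator}. Let $\Sigma_\y$ be its graph. Put $\delta=\kappa/(4p)$, and fix $\eps\in(0,\delta)$ smaller than every positive difference among $\beta_0,\dots,\beta_{K-1}$.

\begin{proof}[Proof of (i) and (ii)]
By \eqref{eq-coarse}, Lemma \ref{lem-support} applies to $v_\y$ with this $\delta$. It gives (i).

Let $\hy$, $\by$ and $j$ be as in (ii). Since $1-p/2\le d_j-\kappa$, Proposition \ref{prop-approx}(c) and \eqref{eq-fine} give $v_{\hy}-v_{\by}=J_{\hy-\by}+O(r^{d_j-\kappa/2})$. Dividing by $r$,
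\begin{equation}\label{eq-difference}
\frac{v_{\hy}-v_{\by}}r=\sum_{i\le j}(\hat y_i-\bar y_i)\,t^{\beta_i}\varphi_i(\theta)+O(t^{\beta_j-2\delta}).
\end{equation}
For given $(l,\theta)$, let $\hat r$ and $\bar r$ attain the minimum in \eqref{eq-min} for $v_{\hy}$ and $v_{\by}$. Testing each minimum at the other radius, we find
\begin{equation}\label{eq-sandwich}
\frac{(v_{\hy}-v_{\by})(\hat re_r)}{\hat r}\le S_{\hy}(l,\theta)-S_{\by}(l,\theta)\le\frac{(v_{\hy}-v_{\by})(\bar re_r)}{\bar r}.
\end{equation}
At both radii $t=l(1+O(l^{-\delta}))$, by Lemma \ref{lem-support}. So by \eqref{eq-difference} both bounds equal
\[
\sum_{i\le j}(\hat y_i-\bar y_i)\,l^{\beta_i}\varphi_i(\theta)+O(l^{\beta_j-\delta}).
\]
By the choice of $\eps$, this proves (ii).
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\mathbf a=(a_0,a_1,a_2,0,\dots,0)$. By Proposition \ref{prop-approx}(c), $w_{\y+\mathbf a}=w_\y+J_{\mathbf a}$. As $J_{\mathbf a}$ is affine, uniqueness in Proposition \ref{prop-entire} gives $v_{\y+\mathbf a}=v_\y+J_{\mathbf a}$. By \eqref{eq-affine}, this means
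\[
u_{\y+\mathbf a}(x)=u_\y(x_1-a_1m_1,\,x_2-a_2m_2)-a_0m_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (iv)]
Let $\y_n\to\y$. Then $w_{\y_n}\to w_\y$ uniformly on each circle $\partial B_\rho$. By Theorem \ref{thm-MA}(b) and \eqref{eq-fine},
\[
\limsup_{n\to\infty}\ \sup_{B_\rho}|v_{\y_n}-v_\y|\le2C\rho^{1-p/2}\qquad\text{for all }\rho\ge1.
\]
The left-hand side is nondecreasing in $\rho$, and the right-hand side tends to zero. Hence $v_{\y_n}\to v_\y$ locally uniformly. Since $v_{\y_n}\ge\frac12V-C$, the suprema defining $u_{\y_n}(x)$ are attained in a fixed disc when $x$ stays bounded. Therefore $u_{\y_n}\to u_\y$ locally uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intro}]
Write the given homogeneous solution as $V^*$, as in Section \ref{sec-coordinates}. The surfaces $\Sigma_\y$ are distinct by (ii) and vary continuously by (iv), and Remark \ref{rem-K} gives the number of parameters. The function $\lambda^{-1/\sigma}u_\y(\lambda x)$ is the Legendre transform of $\Lambda^{-p}v_\y(\Lambda\xi)$, where $\Lambda=\lambda^{1/(p-1)}$. By \eqref{eq-coarse}, the latter functions stay above $\frac12V-C$ and converge locally uniformly to $V$ as $\lambda\to\infty$. As in the proof of (iv), their Legendre transforms converge locally uniformly to $V^*$.
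\end{proof}

\begin{remark}[Quantitative estimates]
Let the parameters range over a compact set. Then $|w_{\hy}-w_{\by}|\le C|\hy-\by|\,r^{p-\kappa/2}$ for $r\ge1$. So Lemma \ref{lem-support}, \eqref{eq-fine} and \eqref{eq-sandwich} give, for $l\ge C$,
\[
|S_\y-\sigma^{-1}l^\sigma h|\le Cl^{\sigma-\eps},\qquad|S_{\hy}-S_{\by}|\le C|\hy-\by|\,l^{\sigma-\eps}+Cl^{-1/2}.
\]
A separate result, \cite[Corollary 5.1]{CCK}, also records how the threshold for $l$ grows with the parameter. It is not part of Theorem \ref{thm-main}, and we do not reprove it.
\end{remark}

\appendix
\section{Support functions of level curves}

\begin{lemma}\label{lem-support}
Let $v$ be smooth on $\R^2$ with $D^2v>0$ and $|v-V|\le C_0(1+V)^{1-2\delta}$, where $0<\delta<1/2$. Let $S$ be the support function of the level curves of $u=v^*$. Then, for $l>\min u$,
\begin{equation}\label{eq-min}
S(l,\theta)=\min_{r>0}\frac{l+v(re_r)}r,\qquad e_r=(\cos\theta,\sin\theta).
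\end{equation}
As $l\to\infty$, we have $S=\sigma^{-1}l^\sigma h+O(l^{\sigma-2\delta})$, and $t=(rh)^p$ equals $l(1+O(l^{-\delta}))$ at the minimizing radius. The constants depend only on $\alpha$, $h$, $\delta$ and $C_0$.
\end{lemma}

\begin{proof}
If $u(x)=l$, then $r\langle x,e_r\rangle\le l+v(re_r)$ for all $r>0$, with equality when $Du(x)=re_r$. At the point of the level curve where $\langle x,e_r\rangle$ is largest, $Du$ is a positive multiple of $e_r$. This proves \eqref{eq-min}.

For $l\ge1$ we have $|v-V|\le C_0l^{-2\delta}(l+V)$. Substituting $t=lz$, we obtain
\[
\frac{l+v(re_r)}r=l^\sigma h(\theta)\,\psi(z)\big(1+O(l^{-2\delta})\big),\qquad\psi(z)=z^{-1/p}\Big(1+\frac z{p-1}\Big),
\]
uniformly in $z>0$ and $\theta$. Since $\psi'(z)=\frac1pz^{-1-1/p}(z-1)$, the function $\psi$ decreases on $(0,1)$ and increases on $(1,\infty)$, with $\psi(1)=1/\sigma$ and $\psi''(1)>0$. This gives the expansion of $S$. At the minimizing radius $\psi(z)\le\psi(1)+O(l^{-2\delta})$, and hence $z=1+O(l^{-\delta})$.
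\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews} B.~Andrews, \emph{Classification of limiting shapes for isotropic curve flows}, J. Amer. Math. Soc. \textbf{16} (2003), 443--459.

\bibitem{BLL} J.~Bao, H.~Li and Y.~Y.~Li, \emph{On the exterior Dirichlet problem for Hessian equations}, Trans. Amer. Math. Soc. \textbf{366} (2014), 6183--6200.

\bibitem{CL} L.~Caffarelli and Y.~Y.~Li, \emph{An extension to a theorem of J\"orgens, Calabi, and Pogorelov}, Comm. Pure Appl. Math. \textbf{56} (2003), 549--583.

\bibitem{Choi} B.~Choi, \emph{On existence of hypersurfaces translating by powers of Gauss curvature}, arXiv:2204.09002.

\bibitem{CCK} B.~Choi, K.~Choi and S.~Kim, \emph{Continuous family of surfaces translating by powers of Gauss curvature}, arXiv:2402.17075.

\bibitem{CCKgrowth} B.~Choi, K.~Choi and S.~Kim, \emph{Monge--Amp\`ere equations with right-hand sides of polynomial growth}, arXiv:2404.01040.

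\bibitem{CCKclass} B.~Choi, K.~Choi and S.~Kim, \emph{Translating surfaces under flows by sub-affine-critical powers of Gauss curvature}, arXiv:2104.13186.

\bibitem{ChoiSun} K.~Choi and L.~Sun, \emph{Ancient finite entropy flows by powers of curvature in $\mathbb R^2$}, Nonlinear Anal. \textbf{216} (2022); arXiv:2011.02639.

\bibitem{ChouWang} K.-S.~Chou and X.-J.~Wang, \emph{Entire solutions of the Monge--Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{49} (1996), 529--539.

\bibitem{ConlonHein} R.~J.~Conlon and H.-J.~Hein, \emph{Asymptotically conical Calabi--Yau manifolds, I}, Duke Math. J. \textbf{162} (2013), 2855--2902.

\bibitem{DS} P.~Daskalopoulos and O.~Savin, \emph{On Monge--Amp\`ere equations with homogeneous right-hand sides}, Comm. Pure Appl. Math. \textbf{62} (2009), 639--676.

\bibitem{Figalli} A.~Figalli, \emph{The Monge--Amp\`ere equation and its applications}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2017.

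\bibitem{JW} H.~Jian and X.-J.~Wang, \emph{Existence of entire solutions to the Monge--Amp\`ere equation}, Amer. J. Math. \textbf{136} (2014), 1093--1106.

\bibitem{Jorgens} K.~J\"orgens, \emph{\"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$}, Math. Ann. \textbf{127} (1954), 130--134.

\bibitem{LWB} Z.~Liu, C.~Wang and J.~Bao, \emph{Existence of entire solutions to the Lagrangian mean curvature equations in supercritical phase}, arXiv:2302.06987.

\bibitem{Urbas} J.~Urbas, \emph{Complete noncompact self-similar solutions of Gauss curvature flows I. Positive powers}, Math. Ann. \textbf{311} (1998), 251--274.

\end{thebibliography}

\end{document}
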